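# Harnad duality and tau functions for arbitrary irregular singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamakawa proved that Harnad duality preserves isomonodromy for systems that are unramified, non-resonant and logarithmic at infinity. We remove all three restrictions and show that the dual family belongs to the same class as the original. We then compute the ratio of the two isomonodromic tau functions in closed form.

## 1. Introduction

Harnad duality is the matrix form of the Fourier–Laplace transform. It pairs the systems
$$\partial_x-S-Q(x-T)^{-1}P,\qquad \partial_y+T+P(y-S)^{-1}Q. \tag{1}$$

**Previous results.**

- Harnad [H] showed that their isomonodromy equations agree for regular semisimple $S,T$.
- Yamakawa [Y, Theorem 3.8], extending Woodhouse [W], allowed finite poles of any order. He assumed that $S=0$ and that all poles have unramified, non-resonant normal forms. He proved that the dual of an isomonodromic family has a flat extension. He proved the converse when the system is irreducible or has invertible residue at infinity. The dual is in general ramified, so it lies outside his class.
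- Boalch [B] allowed a pole of order three at infinity, with simple finite poles, and studied the Hamiltonians. Guzzetti [Gu] treated coalescing eigenvalues and Adachi [A] treated Pfaffian systems. Both have logarithmic finite poles and Poincaré rank at most one at infinity.
- Alameddine and Marchal [AM] proved a duality of tau functions for one pair of systems, of ranks 3 and 2, governing Painlevé IV. For the $(p,q)$ string equations such a duality goes back to Fukuma, Kawai and Nakayama [FKN]; see also [LS].

General $\mathcal D$-module theory provides a Fourier transform of any flat family, and stationary phase [S, GS] gives its formal type. These facts do not provide a system on a trivial bundle, with normal forms, at every parameter value. Isomonodromy equations and tau functions depend on that structure.

**New results.**

- Theorem 1 proves the duality with arbitrary pole orders, including at infinity, arbitrary ramification, and resonant residues. The class of families is closed under duality.
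- Theorem 2 gives the ratio of the tau functions throughout this class.
- Theorem 3 is a variant that assumes no normal forms and allows poles to collide.

Section 7 recovers Yamakawa's theorem. As in [Y], isomonodromy means the existence of a flat extension. We do not compute Stokes data.

**Borrowed ideas.** Our pencils come from linear systems theory [KS]. They can also be seen as presenting sheaves on a noncommutative $\mathbb P^1\times\mathbb P^1$, which is Rains's view of the Fourier transform [Ra]. The module in Section 4 extends the one in [SW, Y]. Extracting a root of a differential operator, as in Lemma 7, is the method of [GS]. Expressing tau functions through spectral residues follows [BM, BHH].

## 2. Statements

Our statements are local in the parameters. Let $\Delta$ be a polydisc with coordinates $s_i$, and put $R=\mathcal O(\Delta)$ and $\partial_i=\partial/\partial s_i$. A dot denotes $d_\Delta$ applied to the coefficients of a series. In families, vector spaces are regarded as free $R$-modules.

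We use the standard facts that finitely generated projective $R$-modules are free, and that a holomorphic matrix of constant rank has free kernel, image and cokernel.

### 2.1 Normal families

The *poles* are $\infty$ and finitely many $t\in R$ whose differences vanish nowhere. The local coordinate is $\xi=1/x$ or $\xi=x-t$, respectively.

A *block* at a pole is a module $\Lambda=R[[z]]^\ell$, viewed over $R[[\xi]]$ through $\xi=z^r$, with a flat meromorphic connection
$$d-d\lambda-L(z)\frac{dz}{z},\qquad \lambda\in z^{-1}R[z^{-1}],\quad L\in\mathfrak{gl}_\ell(\mathbb C[[z]]).$$
Here $d$ is the total differential. We call $\lambda$ the *exponent*.

If the pole is $\infty$ and $\deg_{1/z}\lambda\le r$, write $\lambda=\sigma x+\lambda^\circ$ with $\sigma\in R$ and $\deg_{1/z}\lambda^\circ<r$. The *centre* of the block is then $(\infty,\sigma)$. In all other cases put $\lambda^\circ=\lambda$; the centre is $(t,\infty)$ or $(\infty,\infty)$ according to the pole. A block is *active* if $\lambda^\circ\ne0$.

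A flat connection $\nabla=d-A\,dx-\Omega$ on the trivial bundle with fibre $V=\mathbb C^n$, with $\Omega=\sum\Omega_i\,ds_i$, is a *flat extension* of $\partial_x-A$. Suppose its entries lie in $R[x,\prod(x-t)^{-1}]$. We call it **normal** if, at every pole, $V[[\xi]]$ with this connection is a direct sum of blocks such that:

- **(N1)** $\lambda(\zeta z)\neq\lambda(z)$ in $R[z^{-1}]$ whenever $\zeta^r=1$ and $\zeta\ne1$;
- **(N2)** in an active block, the leading term $cz^{-k}$ of $\lambda^\circ$ has $c\in R^\times$;
- **(N3)** any two of the functions $\sigma$ are equal or nowhere equal.

Condition (N1) only says that $r$ is chosen minimal. Conditions (N2) and (N3) keep the rank and the pole configuration of the dual constant.

By the Hukuhara–Turrittin–Levelt theorem, every formal meromorphic connection over $\mathbb C((\xi))$ has a lattice that is a sum of blocks. So no formal type is excluded.

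### 2.2 The dual system

Let $V,W,U$ have dimensions $n,m,n+m$. A *pencil* is a matrix
$$\mathcal L=(yE-C\mid xF-G),\qquad E,C:V\to U,\quad F,G:W\to U.$$
Put $a(x)=\det(E\mid xF-G)$ and $b(y)=\det(yE-C\mid F)$. The pencil is *nondegenerate* if both polynomials are nonzero. It then determines rational matrices $A(x)$ and $B(y)$ by
$$C=EA+(xF-G)A_1,\qquad G=FB+(yE-C)B_1. \tag{2}$$
Column operations give
$$\det\mathcal L=a(x)\det(y-A(x))=b(y)\det(x-B(y)). \tag{3}$$
The pencil $\begin{pmatrix}y-S&-Q\\-P&x-T\end{pmatrix}$ gives the pair (1). The substitution $(x,y)\mapsto(y,-x)$ exchanges the roles of $\partial_x-A$ and $\partial_y+B$.

A pencil is *$x$-minimal* if, for all $x\in\mathbb C$, the map $xF-G$ is injective and $(E\mid C\mid xF-G)$ is surjective. Define *$y$-minimal* symmetrically.

Every rational matrix $A$ has a *canonical pencil*. Put
$$\mathcal E_0=\mathcal O_{\mathbb P^1}\otimes V,\quad \mathcal E_1=\mathcal E_0+A\mathcal E_0,\quad U=H^0(\mathcal E_1),\quad W=H^0(\mathcal E_1(-\infty)).$$
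Let $E,F$ be the inclusions, and let $C,G$ be multiplication by $A$ and by $x$. The bundle $\mathcal E_1$ is globally generated, hence a sum of bundles $\mathcal O(j)$ with $j\ge0$. So $m=\deg\mathcal E_1$, and the sequence
$$0\to W\otimes\mathcal O(-\infty)\xrightarrow{xF-G}U\otimes\mathcal O\to\mathcal E_1\to0$$
is exact. Thus the pencil is $x$-minimal, (2) returns $A$, and $\operatorname{ord}_t a$ is the length of $\mathcal E_1/\mathcal E_0$ at $t$.

Conversely, a nondegenerate $x$-minimal pencil is canonical. Indeed, $b\neq0$ gives both minimality conditions at $x=\infty$. The cokernel of $xF-G$ is therefore a vector bundle generated by $E$ and $C$, so it equals $\mathcal E_1$. Taking global sections recovers $U$ and $W$.

If the canonical pencil is nondegenerate, we call $\partial_y+B$ the **dual** of $\partial_x-A$. If $A$ is bounded at infinity, then $U=V\oplus W$ and $x$-minimality is the stability condition of [Y]. In that case this is the Harnad dual of [Y].

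### 2.3 Legendre transforms

For a block, put $u=x-t$ if the pole is finite and $u=x$ otherwise. Put $v=y-\sigma$ if the centre is $(\infty,\sigma)$ and $v=y$ otherwise. Then $u=z^p$ with $p=\pm r$.

For an active block put
$$q=-k-p\neq0,\qquad \theta=L(0)-\tfrac{r-1}{2}.$$
Choose $\psi\in zR[[z]]^\times$ with $\psi^q=d\lambda^\circ/du$, and define
$$\phi(w)=\big(\lambda^\circ(z)-z^pw^q\big)\Big|_{z=\psi^{-1}(w)}=\sum_{j\ge-k}\phi_jw^j .$$
Write $\phi_{<0}$ for its polar part. The expression is evaluated at its critical point in $z$. So, with $v=w^q$ and $z=\psi^{-1}(w)$,
$$d\phi/dv=-z^p,\qquad \dot\phi(w)=\dot\lambda^\circ(z). \tag{4}$$

### 2.4 The theorems

**Theorem 1.** *Let $\nabla=d-A\,dx-\Omega$ be normal.*

*(a) The canonical pencils of the matrices $A(s)$ form a holomorphic family, nondegenerate at every $s\in\Delta$.*

*(b) The dual has a normal flat extension $\nabla^\vee=d+B\,dy-\Omega^\vee$. Its finite poles are among the $\sigma$. Its active blocks correspond bijectively to those of $\nabla$, by $(r,\ell,\lambda^\circ)\mapsto(|q|,\ell,\phi_{<0})$.*

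*Conversely, let $A(s)$ be any family satisfying (a). Suppose that for no $s\in\Delta$ and $\sigma\in\mathbb C$ does $A(x,s)-\sigma$ kill a nonzero constant vector or covector. If the dual has a normal flat extension, then so does $\partial_x-A$.*

At each pole, let $\Phi$ be the endomorphism of $V((\xi))$ that acts on each block as multiplication by $\dot\lambda$. Define a one-form on $\Delta$ by
$$\omega=\sum_t\frac{\dot t}{2}\operatorname{Res}_{t}\operatorname{tr}(A^2)\,dx-\sum_{\text{all poles}}\operatorname{Res}\operatorname{tr}(\Phi A)\,dx. \tag{5}$$
In the setting of Jimbo, Miwa and Ueno [JMU] this is their form; see Section 6. Let $\omega^\vee$ be the same form for $\nabla^\vee$, whose matrix is $-B$.

**Theorem 2.** *The forms $\omega$ and $\omega^\vee$ are closed. If $\omega=d\log\tau$ and $\omega^\vee=d\log\tau^\vee$, then*
$$\boxed{\;\frac{\tau^\vee}{\tau}=\mathrm{const}\cdot\prod_{\text{active blocks}}c^{-\frac{12\operatorname{tr}\theta^2+\ell(pq-1)}{24q}}\exp\Big(\phi_0\operatorname{tr}\theta-\frac{\ell}{2}\sum_{j=1}^kj\,\phi_j\phi_{-j}\Big).\;}$$

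In particular, the ratio depends only on the formal data and not on the solution of the isomonodromy equations.

For the last statement, let $D=R\langle x,y\rangle$ with $[x,y]=1$. To a family of pencils attach the left $D$-module $M$ generated by $U$, with relations
$$y\,Ef=Cf\quad(f\in V),\qquad x\,Ff=Gf\quad(f\in W).$$

**Theorem 3.** *Take any holomorphic family of nondegenerate pencils. Suppose that no fibre $M_s$ has a nonzero submodule or quotient that is torsion over $\mathbb C[x]$ or over $\mathbb C[y]$. Then flat extensions of $\partial_x-A$ over $R[x,1/a]$ correspond bijectively to flat extensions of $\partial_y+B$ over $R[y,1/b]$.*

The hypothesis holds, for example, if every $M_s$ is simple and $n,m>0$.

## 3. Local preliminaries

**Lemma 4.** *Suppose that, for a flat connection on $R((z))^\ell$, the operators $\nabla_{z\partial_z}$ and $\nabla_{\partial_i}$ (at fixed $z$) preserve $R[[z]]^\ell$. Then in some basis of $R[[z]]^\ell$ the connection is $d-L(z)\,dz/z$, with $L$ independent of $s$.*

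*Proof.* Fix a basis at one point of $\Delta$. Apply the Frobenius theorem modulo each power of $z$ to extend it to a basis horizontal along $\Delta$. Flatness then gives $\dot L=0$. ∎

Below, $o(1)$ denotes a Puiseux series of positive order.

**Lemma 5.** *Work over $\mathbb C((\xi^{1/N}))$. Let $\gamma=\bigoplus\gamma_i1_{V_i}$, where $\gamma_i-\gamma_j$ has a pole for $i\ne j$. Let $X$ be a matrix with no pole. Then $\gamma+X$ is conjugate to $\gamma+Y$, where $Y=\bigoplus Y_i$ and $Y_i=X_{ii}+o(1)$.*

*If moreover $f=\bigoplus f_i1_{V_i}$ and no $\chi_{ij}=(f_i-f_j)/(\gamma_i-\gamma_j)$ has a pole, then*
$$\operatorname{tr}fY=\operatorname{tr}fX+\sum_{i<j}\chi_{ij}\operatorname{tr}X_{ij}X_{ji}+o(1).$$

*Proof.* Solve $(\gamma+\epsilon X)(1+\kappa)=(1+\kappa)(\gamma+Y)$ with $\kappa$ block off-diagonal. The equations are
$$Y_j=\epsilon(X+X\kappa)_{jj},\qquad(\gamma_j-\gamma_i)\kappa_{ij}=\epsilon(X+X\kappa)_{ij}-\kappa_{ij}Y_j.$$
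Iteration converges $\xi$-adically. It gives $\kappa=o(1)$, with coefficients polynomial in $\epsilon$, and $[\kappa,f]_{ij}=\epsilon\chi_{ij}X_{ij}+o(1)$. Since $f$ commutes with $\gamma+Y$,
$$\partial_\epsilon\operatorname{tr}fY=\operatorname{tr}\big((1+\kappa)f(1+\kappa)^{-1}X\big)=\operatorname{tr}fX+\epsilon\sum_{i\ne j}\chi_{ij}\operatorname{tr}X_{ij}X_{ji}+o(1).$$
Integrate from $\epsilon=0$ to $1$. ∎

### Eigenvalues of a normal family

At a pole, give each block the basis $z^le$, where $0\le l<r$ and $e$ runs over the standard basis. These vectors are the columns of a matrix $g\in GL_n(R[[\xi]])$. With a prime denoting $\partial_x$,
$$g^{-1}Ag=A^0+H,\qquad H=g^{-1}g',\qquad A^0dx=\bigoplus\Big(\xi\partial_\xi\lambda+\frac Lr-\mu\Big)\frac{d\xi}{\xi}. \tag{6}$$
Here functions of $z$ act by multiplication, and $\mu=\operatorname{diag}(l/r)$.

Conjugate by the evaluation map $\Psi:f(z)\mapsto(f(\zeta z))_{\zeta^r=1}$ on each block. It has the form $\Psi_0\xi^\mu$ with $\Psi_0=(\zeta^l)$. The entries of $\tilde\mu=\Psi_0\mu\Psi_0^{-1}$ are
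$$\tilde\mu_{\zeta\zeta}=\frac{r-1}{2r},\qquad\tilde\mu_{\zeta\zeta'}=\frac1{r(\zeta/\zeta'-1)}\quad(\zeta\ne\zeta').$$
We have $H\,dx=O(\xi)\,d\xi/\xi$, and the entries of $\mu$ lie in $[0,1)$. Hence $A\,dx$ is conjugate to $(\gamma+X)\,d\xi/\xi$, where
$$\gamma=\operatorname{diag}\big(\xi\partial_\xi\lambda(\zeta z)\big),\qquad X=\bigoplus\big(L(0)/r-\tilde\mu\big)+o(1). \tag{7}$$

By Lemma 5, at every $s$, each conjugate $\lambda$ of the exponent of a block accounts for $\ell$ eigenvalues $y$ of $A$. They satisfy $y\,dx=d\lambda+O(1)\,dz/z$. If the $r$ conjugates are distinct at $s$, then more precisely
$$y\,dx=d\lambda+(\vartheta+o(1))\,dz/z, \tag{8}$$
where $\vartheta$ runs over the eigenvalues of $L(0)-\frac{r-1}2$.

### Proof of Theorem 1(a)

Let $y$ act on sections as $A-\partial_x$, and put $\delta_i=\partial_i-\Omega_i$. On a block put
$$\delta_i^\circ=\delta_i-(\partial_it)y+(\partial_i\sigma)x,$$
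omitting a term if the corresponding coordinate of the centre is infinite. These operators commute with each other and with $u,v$. Explicitly,
$$v=\frac{d\lambda^\circ}{du}+\frac{z^{-p}}p(L-z\partial_z),\qquad\delta_i^\circ=\partial_i-\partial_i\lambda^\circ. \tag{9}$$
On an active block, $v$ therefore maps $z^j\Lambda$ bijectively onto $z^{j+q}\Lambda$.

The completion of $\mathcal E_1$ at a pole is the sum of the lattices $\Lambda_1=\Lambda+y\Lambda$. By (9), $\Lambda_1$ equals:

- $z^q\Lambda$ for an active block with centre $(t,\infty)$ or $(\infty,\infty)$, where $q<0$;
- $\Lambda\oplus\xi^{-1}\operatorname{im}L(0)$ for an inactive block at a finite pole;
- $\Lambda$ for a block with centre $(\infty,\sigma)$.

These descriptions commute with specialization of $s$. So the spaces $U$ and $W$, which consist of rational vectors with prescribed polar parts, form free $R$-modules, and the pencil is holomorphic. Partial fractions give
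$$W\xrightarrow{\ \sim\ }\bigoplus_{\text{blocks at finite poles}}\Lambda_1/\Lambda\ \oplus\bigoplus_{\text{blocks at }\infty}x^{-1}\Lambda_1/x^{-1}\Lambda. \tag{10}$$
Also $a$ is a unit of $R$ times $\prod(x-t)^{m_t}$. If $m_t=0$, then $\nabla$ is holomorphic at $t$ and we discard that pole.

A block with centre $(\infty,\sigma)$ gives $r\ell$ eigenvalues tending to $\sigma$. A block with centre $(\infty,\infty)$ gives $r\ell$ eigenvalues of exact order $x^{|q|/r}$. By (10), $m=\deg a+\sum\ell|q|$, summed over blocks of the latter kind. Since $b$ is the coefficient of $x^m$ in (3),
$$b=\text{unit}\cdot\prod_\sigma(y-\sigma)^{n_\sigma},\qquad n_\sigma=\sum_{\text{centre }(\infty,\sigma)}r\ell. \tag{11}$$
This proves (a). ∎

## 4. The flat extension of the dual

Take a holomorphic family of nondegenerate pencils. After inverting $a$, the relations $xFf=Gf$ reduce the generators of $M$ to $V$. The other relations become $yf=Af$. The same argument applies after inverting $b$. Thus
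$$\begin{aligned}N&:=M[1/a]=V[x,1/a],&y&=A-\partial_x,\\ N^\vee&:=M[1/b]=W[y,1/b],&x&=\partial_y+B.\end{aligned}$$

A *connection* on a $D$-module will mean commuting operators $\delta_i$ that commute with $x,y$ and satisfy the Leibniz rule for $\partial_i$ over $R$. Connections on $N$ and $N^\vee$ are exactly flat extensions. A connection on $M$ induces one on each localization.

**Proposition 6.** *Suppose the pencils are $x$-minimal and $a$ is a unit times $\prod(x-t)^{m_t}$. Let $\nabla$ be a flat extension of $\partial_x-A$ over $R[x,1/a]$ which, at each finite pole, is a sum of blocks satisfying (N2). Then $\nabla$ lifts canonically to a connection on $M$. No condition is needed at infinity.*

*Proof.* Put $M_0=V[x]$ and $M_1=U[x]/(xF-G)W[x]$.

If $(x-t)f=(xF-G)h$, then injectivity of $tF-G$ gives $h(t)=0$, so $f\in(xF-G)W[x]$. Hence $M_1$ has no $a$-torsion and embeds in $N$. The quotient $M_1/M_0$ is killed by $a$. Modulo $a$, the map $(E\mid C\mid xF-G)$ is a map of finite free $R$-modules that is surjective at every $s$, hence surjective. Therefore $M_1=M_0+yM_0$ inside $N$.

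Put $M_{-1}=\{f\in M_0:yf\in M_0\}$. By definition, $M$ is $\mathbb C[y]\otimes M_1$ modulo the $\mathbb C[y]$-span of the elements $y\otimes f-1\otimes yf$ with $f\in M_0$. Since $M_1=M_0+yM_0$, this presentation becomes
$$M=\big(\mathbb C[y]\otimes M_0\big)\big/\,\mathbb C[y]\{y\otimes f-1\otimes yf: f\in M_{-1}\}. \tag{12}$$
The natural map $\iota:M_1\to M$ satisfies $\iota(yf)=y\iota(f)$ for $f\in M_0$.

By the Chinese remainder theorem, membership in $M_{-1},M_0,M_1$ can be tested on the blocks at the finite poles. The corresponding lattices are $\Lambda_{-1}=\{f\in\Lambda:yf\in\Lambda\}$, $\Lambda$ and $\Lambda_1$.

On an active block, $\Lambda_{\pm1}=z^{\pm q}\Lambda$ and $\delta_iz^j\Lambda\subset z^{j+q}\Lambda$. On an inactive block, $\delta_i=\delta_i^\circ+t_iy$ with $t_i=\partial_it$, and $\delta_i^\circ$ preserves $\Lambda$. Hence
$$\delta_iM_{-1}\subset M_0,\qquad\delta_iM_0\subset M_1.$$
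So the rule $\tilde\delta_i(y^j\otimes f)=y^j\iota(\delta_if)$ respects (12). It commutes with $x,y$, satisfies the Leibniz rule, and lifts $\delta_i$.

It remains to prove that the $\tilde\delta_i$ commute. For $f\in M_0$, write $\delta_if=g_i+yh_i$ with $g_i,h_i\in M_0$. Then
$$[\tilde\delta_i,\tilde\delta_j]f=\iota(g)+y\iota(h),\qquad g=\delta_ig_j-\delta_jg_i,\quad h=\delta_ih_j-\delta_jh_i.$$
Here $g,h\in M_1$, and $g+yh=0$ in $N$ by flatness. So it suffices to show that $h\in M_0$.

On an active block, $yh=-g\in y\Lambda$ gives $h\in\Lambda$. On an inactive block, $h_i-t_if\in\Lambda_{-1}$. So modulo $\Lambda$,
$$h\equiv\delta_i(t_jf)-\delta_j(t_if)\equiv(t_jt_i-t_it_j)\,yf=0.\qquad∎$$

### Proof of Theorem 3

By symmetry, it suffices to show that $M\subset N$ and that every connection on $N$ preserves $M$.

At a fixed $s$, consider a relation $f(yE-C)+g(xF-G)$, with $f\in D_s\otimes V$ and $g\in D_s\otimes W$ not both zero. Its $y$-degree is exactly $\max(\deg_yf+1,\deg_yg)$, because the top coefficient is $(E\mid xF-G)$ applied to a nonzero vector. Likewise its $x$-degree is $\max(\deg_xf,\deg_xg+1)$.

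Truncate the presentation of $M$ to degree at most $j$ in each variable. By these degree formulas, the cokernel $M^{(j)}$ is a finite free $R$-module whose fibres embed in $M_s$. By hypothesis $M_s\subset N_s$. So each $M^{(j)}$ embeds in $N$, and $M=\bigcup M^{(j)}\subset N$.

For a connection on $N$, the map $M\to N_s/M_s$ given by $f\mapsto(\delta_if)(s)$ is $D$-linear and factors through $M_s$. Its target is $\mathbb C[x]$-torsion, so the map is zero.

Thus, for fixed $f$, the sets $\{s:(\delta_if)(s)\in M_s^{(j)}\}$ cover $\Delta$. After clearing a power of $a$, each is given by a rank condition on a finite holomorphic matrix, so it is closed analytic. By Baire's theorem one of them is all of $\Delta$. Hence $\delta_if\in M$. ∎

## 5. The dual is normal

Let $\nabla$ be normal. Proposition 6 gives a connection on $M$, again written $\delta_i$, and hence a flat extension $\nabla^\vee$. We now find its blocks.

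### 5.1 Active blocks

Write $\psi^{-1}(w)=\beta w+\cdots$. Then $\beta^{-q}=-kc/p$, and $\phi_{-k}=-\frac qpc\beta^{-k}$ is a unit. Hence
$$d\log\beta=-\tfrac1q\,d\log c,\qquad d\log\phi_{-k}=-\tfrac pq\,d\log c. \tag{13}$$

Let $\zeta\ne1$ satisfy $\zeta^k=\zeta^q=1$, or equivalently $\zeta^k=\zeta^p=1$. The Legendre transform of $\lambda^\circ(\zeta z)$ is $\phi(\zeta w)$. Apply the second identity in (4) along the line segment from $\lambda^\circ(z)$ to $\lambda^\circ(\zeta z)$, on which $\beta$ is constant. This shows:
$$\phi(\zeta w)-\phi(w)\ \text{ and }\ \lambda^\circ(\zeta\beta w)-\lambda^\circ(\beta w)\ \text{ have the same leading term.} \tag{14}$$
If instead $\zeta^k\ne1$, the leading terms of $\phi(\zeta w)$ and $\phi(w)$ already differ. So $\phi_{<0}$ satisfies (N1) and (N2), with ramification $|q|$.

**Lemma 7.** *Let $\Lambda$ be an active block and $j\in\mathbb Z$. Regard $x$ as the covariant derivative in $y$. Then $z^j\Lambda$ is a block on the $y$-line with data $(|q|,\ell,\phi_{<0})$. It lies at $y=\sigma$ if the centre is $(\infty,\sigma)$, and at $y=\infty$ otherwise. Its exponent is $-ty+\phi_{<0}$ if the centre is $(t,\infty)$, and $\phi_{<0}$ otherwise.*

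*Proof.* Work in the ring of operators $\sum_{l\ge l_0}z^lP_l(z\partial_z)$, where each $P_l$ is a polynomial with coefficients in $\mathfrak{gl}_\ell(R)$. Write $O(z^{l_0})$ for such an operator.

If $w=\beta^{-1}z+O(z^2)$, the map
$$X\mapsto\sum_{i=0}^{|q|-1}w^iXw^{|q|-1-i} \tag{15}$$
sends a leading term $z^lP(z\partial_z)$ to $\beta^{1-|q|}z^{l+|q|-1}\sum_iP(z\partial_z+i)$. This operation is bijective on polynomials $P$.

By (9), $v=\psi^q(1+O(z^k))$. Apply successive approximation to $v$ if $q>0$ and to $v^{-1}$ if $q<0$. This gives an operator
$$w=\psi(z)+O(z^{k+1}),\qquad w^q=v.$$
We have $[\delta_i^\circ,v]=0$ and $[u,v]=1$. Injectivity of (15) then gives
$$[\delta_i^\circ,w]=0,\qquad[u,w]=w^{1-q}/q.$$
So $z^j\Lambda$ is free of rank $\ell$ over $R[[w]]$. The operators $u$ and $\delta_i^\circ$ are the covariant derivatives along $\partial_v$ and $\partial_i$ of a flat meromorphic connection on it.

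Put $Z=\psi^{-1}(w)=z+O(z^{k+1})$. By (4) and (9),
$$v\Big(u+\frac{d\phi}{dv}\Big)=v(z^p-Z^p)=O(z^{q+p+k})=O(1),$$
$$\delta_i^\circ+(\partial_i\phi)(w)=\partial_i+(\partial_i\lambda^\circ)(Z)-(\partial_i\lambda^\circ)(z)=\partial_i+O(1).$$
Both operators preserve $z^j\Lambda$, and they still do when $\phi$ is replaced by $\phi_{<0}$. By Lemma 4 the connection is $d-d\phi_{<0}-L^\vee(w)\,dw/w$ in a suitable basis.

For centre $(t,\infty)$, returning to $x=u+t$ and $\delta_i=\delta_i^\circ+(\partial_it)y$ adds $-ty$ to the exponent. For centre $(\infty,\sigma)$, the operator $\delta_i^\circ$ is already the covariant derivative at fixed $y-\sigma$. ∎

### 5.2 The pole $y=\infty$

For each block $\Lambda$ with centre $(t,\infty)$ or $(\infty,\infty)$, we construct a block $\Lambda^\vee$ at $y=\infty$ and a horizontal $D$-linear map $\pi:M\to\Lambda^\vee[y]$. It will satisfy $\pi(W)\subset\Lambda^\vee$, and $W\to\Lambda^\vee/y^{-1}\Lambda^\vee$ will be the corresponding component of (10).

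If $\Lambda$ is active, let $\pi$ be formal expansion $M\to N\to\Lambda[1/z]$. Take $\Lambda^\vee=\Lambda_1$ at a finite pole and $\Lambda^\vee=x^{-1}\Lambda_1$ at infinity. Lemma 7 applies, and $y^{-1}\Lambda^\vee$ is $\Lambda$ or $x^{-1}\Lambda$, respectively.

If $\Lambda$ is inactive, then $r=1$. Write $L=\sum L_j\xi^j$ and $I=\operatorname{im}L_0$. There is a unique linear map $J:\mathbb C^\ell\to y^{-1}I[[1/y]]$ such that
$$yJ(e)=L_0e+\sum_{j\ge1}\xi^{j-1}J(L_je),\qquad\text{where }\xi\text{ acts as }\partial_y+J|_I. \tag{16}$$
Indeed, (16) determines each coefficient of $J$ from the preceding ones. Put $\Lambda^\vee=I\otimes R[[1/y]]$, with $x=t+\xi$ and $\delta_i^\circ=\partial_i$. This is a block with exponent $-ty$. Define $\pi:\Lambda_1\to\Lambda^\vee$ by
$$\pi\Big(\xi^{-1}e'+\sum_{j\ge0}\xi^je_j\Big)=e'+\sum_{j\ge0}\xi^jJ(e_j).$$
This map commutes with $\xi$ and $\delta_i^\circ$. By (16) and $[\xi,y]=1$, it satisfies $\pi(yf)=y\pi(f)$ for $f\in\Lambda$. So $M_1\to\Lambda_1\to\Lambda^\vee$ extends to the required map on $M$.

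Together these maps give a horizontal map $W[[1/y]]\to\bigoplus\Lambda^\vee$. By (10) it is an isomorphism modulo $1/y$, hence an isomorphism.

### 5.3 A finite pole $y=\sigma$

Put $v=y-\sigma$. Let $\Gamma=\Gamma'\oplus\Gamma''$ be the sum of the blocks with centre $(\infty,\sigma)$, where $\Gamma''$ is the sum of the active ones. By (9), $v$ is topologically nilpotent on $\Gamma[x]$, is bijective on $\Gamma''[x]$, and maps $\Gamma'$ into $x^{-1}\Gamma'$.

Expansion at $x=\infty$ therefore extends to a map
$$\pi=(\pi',\pi''):\widehat M=R[[v]]\otimes_{R[y]}M\longrightarrow\Gamma'[x]\oplus\Gamma''[x]$$
that commutes with $x$ and $\delta_i^\circ$. Since $\widehat M[1/v]=W((v))$, the lattice $W[[v]]$ embeds in $\widehat M$.

**Claim.** *The map $\pi$ induces an isomorphism $\widehat M/W[[v]]\cong\Gamma[x]/x^{-1}\Gamma$.*

Put $\widehat M^0=W[[v]]$. Let $\widehat M^1$ be the image of $U[[v]]$, and put $\widehat M^{j+1}=\widehat M^j+x\widehat M^j$ for $j\ge1$. This filtration is exhaustive, and $x^j$ maps $\widehat M^1/\widehat M^0$ onto $\widehat M^{j+1}/\widehat M^j$.

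We have $\pi(W)\subset x^{-1}\Gamma$ and $\pi(U)\subset\Gamma$. This gives surjections
$$\operatorname{coker}_{R[[v]]}(yE-C\mid F)\longrightarrow\widehat M^1/\widehat M^0\longrightarrow\Gamma/x^{-1}\Gamma.$$
The second is onto because $V\subset U$ already maps onto its target.

By (11), the first module is killed by $v^{n_\sigma}$ and has dimension $n_\sigma$ at every $s$. So it is free of rank $n_\sigma$ over $R$, as is the last module. Both surjections are therefore bijective. It follows that $\pi$ is bijective on every graded piece, which proves the claim.

Now put $\mathcal P=(\pi')^{-1}(x^{-1}\Gamma')$. This $R[[v]]$-module is stable under $vx$ and $\delta_i^\circ$. By the claim,
$$W[[v]]=\{f\in\mathcal P:\pi''f\in x^{-1}\Gamma''\}.$$
Given $h\in x^{-1}\Gamma''$, the claim provides $f\in\mathcal P$ with $\pi''f\equiv v^{-1}h$ modulo $x^{-1}\Gamma''$. Then $vf\in W[[v]]$ maps to $h$ modulo $vx^{-1}\Gamma''$. By completeness, $W[[v]]\to x^{-1}\Gamma''$ is onto. The target is free by Lemma 7, so the kernel $K$ is a finite free $R[[v]]$-module. Using the claim again, we get an exact sequence
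$$0\to K\to\mathcal P\xrightarrow{\pi''}\Gamma''[x]\to0.$$

This sequence splits canonically. For $h\in\Gamma''[x]$, choose lifts $f_j$ of $v^{-j}h$. The elements $v^jf_j$ converge in $f_0+K$ to a lift of $h$ lying in $K''=\bigcap_jv^j\mathcal P$. Also $K\cap v^j\mathcal P=v^jK$, so $K\cap K''=0$. Thus $\mathcal P=K\oplus K''$, and both summands are stable under $vx$ and $\delta_i^\circ$.

Hence $W[[v]]\cong K\oplus x^{-1}\Gamma''$, compatibly with the connections. The first summand is a block with exponent $0$ by Lemma 4. The second is a sum of blocks by Lemma 7.

Condition (N3) for the dual holds because distinct poles $t$ are nowhere equal. This proves Theorem 1(b).

### 5.4 The converse

If $(\sigma E-C)f=0$, then (2) gives $(A-\sigma)f=0$. If a covector $\chi\ne0$ kills $F$, $G$ and $\sigma E-C$, then $\chi E\ne0$ because $a\neq0$, and (2) gives $\chi E(A-\sigma)=0$.

So the hypothesis of the converse makes the pencils $y$-minimal. After exchanging the variables, they are the canonical pencils of the dual. Apply (b) to the dual. This completes the proof of Theorem 1. ∎

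## 6. Proof of Theorem 2

### Step 1: closedness

At a pole, use the notation of (6). Put $\Phi^0=g^{-1}\Phi g$, and let $\Pi=g^{-1}d_\Delta g$, taken at fixed $x$. Then
$$g^{-1}\Omega g=\Omega^0+\Pi,\qquad\Omega^0=\Phi^0-A^0\dot t,$$
with $\dot t=0$ at infinity. Write $\langle\,\cdot\,\rangle=\operatorname{Res}\operatorname{tr}(\,\cdot\,)\,dx$. The pole contributes $\omega_1+\omega_0$ to (5), where
$$\omega_1=-\langle H\Omega^0\rangle,\qquad\omega_0=\tfrac12\langle(A^0)^2\rangle\dot t-\langle\Phi^0A^0\rangle.$$
If all blocks have $r=1$ and constant $L$, then $\omega_0=0$, and $\sum\omega_1$ is the formula of [JMU].

We have $d_\Delta H=\Pi'+[H,\Pi]$ and $d_\Delta\Omega^0=\Omega^0\wedge\Omega^0$. These give
$$d\omega_1=\big\langle\Omega^0\wedge\Pi'-H(\Omega^0\wedge\Omega^0+\Omega^0\wedge\Pi+\Pi\wedge\Omega^0)\big\rangle.$$
Also $g^{-1}\Omega'g=(\Omega^0+\Pi)'+[H,\Omega^0+\Pi]$, while $H\,dx$ and $\Pi$ have no pole. Expanding gives
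$$\langle\Omega\wedge\Omega'\rangle=\langle\Omega^0\wedge(\Omega^0)'\rangle+2\,d\omega_1.$$

The matrix $\Phi^0$ contains no positive powers of $\xi$. Hence $\langle\Phi^0\wedge(\Phi^0)'\rangle=0$, and
$$\langle\Omega^0\wedge(\Omega^0)'\rangle=-2\,\dot t\wedge\langle A^0(\Phi^0)'\rangle.$$
The form $\langle\Phi^0A^0\rangle=\sum_{\text{blocks}}\operatorname{Res}\dot\lambda\operatorname{tr}L\,dz/z$ is exact, because $L$ is independent of $s$. Flatness gives $\dot A^0=(\Phi^0)'+[\Phi^0,A^0]$. So $d\omega_0=-\dot t\wedge\langle A^0(\Phi^0)'\rangle$.

Altogether $2\,d\omega=\sum_{\text{poles}}\langle\Omega\wedge\Omega'\rangle$, which vanishes by the residue theorem. By Theorem 1 the same argument applies to $\omega^\vee$.

### Step 2: passing to the spectral curve

Merge blocks with conjugate exponents. This does not affect the claimed formula.

By continuity we may fix a generic $s$. We require that every nonzero difference of conjugates of exponents at a common pole, for $\nabla$ or $\nabla^\vee$, has leading coefficient nonzero at $s$.

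Let $P$ run over the branches of the curve $\det(y-A(x))=0$ above the poles, counted with multiplicity. By (8), each branch determines an exponent $\lambda_P$, and by (N1) the coordinate $z$ is a function on it. Put
$$\omega_P=\operatorname{Res}_P\big(\tfrac12y^2\dot t-\dot\lambda_Py\big)dx.$$

For $\zeta^r=1$ with $\zeta\ne1$, let $c_\zeta z^{-k_\zeta}$ be the leading term of $\lambda(\zeta z)-\lambda(z)$. Apply Lemma 5 to (7) with $f=\operatorname{diag}\dot\lambda(\zeta z)$, and take constant terms. Only pairs of conjugates within one block contribute to the sum over $i<j$. For a pair with ratio $\zeta$,
$$\chi_{ij}=-\frac r{k_\zeta}d\log c_\zeta+o(1),\qquad\operatorname{tr}X_{ij}X_{ji}=\frac{\ell}{r^2|1-\zeta|^2}+o(1).$$
There are $r$ ordered pairs with each ratio. Therefore
$$\omega=\sum_P\omega_P-\sum_{\text{blocks}}\Xi,\qquad\Xi=\frac\ell2\sum_{\zeta^r=1,\ \zeta\ne1}\frac{d\log c_\zeta}{k_\zeta|1-\zeta|^2}. \tag{17}$$
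This also shows that $\omega$ does not depend on the choice of block decomposition. The same formula holds for $\omega^\vee$.

### Step 3: comparing the branches

By (3), the two spectral curves agree, with multiplicities, apart from horizontal and vertical lines. These lines contribute zero to the sums over $P$. So do branches on which both $x$ and $y$ are finite.

Let $P$ be any other branch. It belongs to a block with centre $(x(P),y(P))$. We first identify its dual exponent.

If the block is inactive, then $uv=O(1)$ on $P$. So the dual exponent is $-ty$ for centre $(t,\infty)$ and $0$ for centre $(\infty,\sigma)$. Set $\phi=0$ in this case.

If the block is active, (8) reads
$$v=\psi(z)^q+\frac{\vartheta+o(1)}{pu}.$$
On $P$, let $w$ be the $q$-th root of $v$ asymptotic to $\psi(z)$. Put $u_0=\psi^{-1}(w)^p$ and $h=u_0-u$. Since $dv/du_0\sim qv/(pu)$, we obtain from this and (4)
$$hv=\frac\vartheta q+o(1),\qquad-u\,dv=d\phi+h\,dv=d\phi+(\vartheta+o(1))\frac{dw}w. \tag{18}$$
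Thus the dual exponent at $P$ is the one in Lemma 7.

In both cases, omitting terms that belong to infinite coordinates of the centre,
$$\omega_P=\operatorname{Res}_P\big(\tfrac12y^2\dot t-xy\dot\sigma-\dot\lambda^\circ v\big)dx,\qquad\omega_P^\vee=\operatorname{Res}_P\big(\tfrac12x^2\dot\sigma-xy\dot t+\dot\phi_{<0}u\big)dy.$$
Here we used that $\sigma\dot\lambda^\circ dx$ and $t\dot\phi_{<0}dy$ have no residue. The terms in $\dot t$ and $\dot\sigma$ agree, because $d(xy^2)$ and $d(x^2y)$ have no residue. So inactive blocks contribute nothing to $\omega_P^\vee-\omega_P$.

For an active block, write $\omega_P^\vee-\omega_P=I_1+I_2$, where
$$I_1=\operatorname{Res}_P\big(\dot\phi\,u\,dv+\dot\lambda^\circ v\,du\big),\qquad I_2=-\operatorname{Res}_P(\dot\phi-\dot\phi_{<0})\,u\,dv.$$
Put $e=\operatorname{ord}_Pz$.

*The term $I_1$.* Regard $f=\dot\lambda^\circ$ as a function of $u$, so that $\dot\phi=f(u_0)$ by (4). Since $h/u=O(z^k)$, we have $f(u)\,du=f(u_0)\,du_0+d\mathcal I$, where
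$$\mathcal I=\int_{u_0}^uf=-f(u_0)h+\tfrac12f'(u_0)h^2+O(uz^{2k}).$$
The error term times $dv$ is $O(z^k)\,dz/z$ and has no residue. Integrating by parts gives
$$I_1=\operatorname{Res}_Pf(u_0)\,d(u_0v)-\tfrac12\operatorname{Res}_Pf'(u_0)h^2\,dv.$$
Both $f(u_0)$ and $u_0v$ are polynomials in $1/\psi^{-1}(w)$, so the first residue vanishes. Also $f'(u_0)/v=\dot c/c+o(1)$. By (18),
$$I_1=-\frac{e\vartheta^2}{2q}\,d\log c.$$

*The term $I_2$.* By (18),
$$I_2=e\Big(\vartheta\dot\phi_0-\sum_{j=1}^kj\dot\phi_j\phi_{-j}\Big).$$
Both $\phi$ and $\dot\phi$ are polynomials in $1/\psi^{-1}(w)$, so $\operatorname{Res}\dot\phi\,d\phi=0$. This says that $\sum j\dot\phi_j\phi_{-j}=\sum j\phi_j\dot\phi_{-j}$. Hence
$$I_2=e\,d\Big(\vartheta\phi_0-\frac12\sum_{j=1}^kj\phi_j\phi_{-j}\Big).$$

The branch $P$ accounts for $e$ of the $\ell$ eigenvalues in (8). Summing over the branches of one block therefore gives
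$$\sum_P(\omega_P^\vee-\omega_P)=d\Big(\phi_0\operatorname{tr}\theta-\frac\ell2\sum_{j=1}^kj\phi_j\phi_{-j}-\frac{\operatorname{tr}\theta^2}{2q}\log c\Big). \tag{19}$$

### Step 4: the ramification terms

Inactive blocks have $r=1$ and $\Xi=0$. For an active block put $\nu=\gcd(p,k)=\gcd(q,k)$. We use the identity
$$\sum_{\zeta^j=1,\ \zeta\neq1}|1-\zeta|^{-2}=\frac{j^2-1}{12}.$$

For roots with $\zeta^k\ne1$ we have $k_\zeta=k$. The coefficient $c_\zeta$ is then a constant multiple of $c$, or of $\phi_{-k}$ on the dual side.

The remaining roots are the nontrivial $\nu$-th roots of unity, on both sides. For these, (14) gives $k_\zeta^\vee=k_\zeta$ and $c_\zeta^\vee=c_\zeta\beta^{-k_\zeta}$. By (13) and $p+q+k=0$,
$$\Xi^\vee-\Xi=\frac\ell{24}\Big(-\frac{p(q^2-\nu^2)}{kq}-\frac{p^2-\nu^2}k+\frac{\nu^2-1}q\Big)d\log c=\frac{\ell(pq-1)}{24q}\,d\log c.$$
Subtract this from (19) and sum over the active blocks. By (17), the result is $\omega^\vee-\omega$. This proves Theorem 2. ∎

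## 7. Consequences and examples

**Yamakawa's theorem.** The isomonodromic families in [Y, Theorem 3.8] are normal, by [Y, Lemma 3.4 and Remark 3.5] and his assumption (A2). Their only exponent at infinity is $0$.

By Theorem 1, the dual has exponent $0$ at the fixed pole $y=0$, and its exponents at infinity grow at most linearly in $y$. So $\Omega^\vee$ is a polynomial of degree at most one in $y$. This gives parts (i) and (ii) of his theorem.

For part (iii), any flat extension of that form is a block at $y=0$, by Lemma 4. Apart from the trivial case $A=0$, each of his two hypotheses implies $y$-minimality, by Section 5.4. Proposition 6 with the variables exchanged then gives the required flat extension.

**Middle convolution.** Suppose each $\sigma$ is identically zero or nowhere zero. Then adding $\alpha\,dy/y$ to $\nabla^\vee$ preserves normality. Applying Theorem 1 twice shows that the additive middle convolution (dualize, add $\alpha\,dy/y$, dualize back) preserves normal families for every $\alpha\in\mathbb C$. No invertibility or non-resonance assumption is needed.

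**Examples.** In each of the following rank-one families $\tau=1$, and Theorem 2 gives $\tau^\vee$ up to a constant.

1. For $A=x^2+s$, the dual is the Airy system $B=\begin{pmatrix}0&y-s\\1&0\end{pmatrix}$. Here $\phi=-\frac23(y-s)^{3/2}$ and $\tau^\vee=e^{s^3/12}$.
2. For $A=2cx+s+\alpha/x$, we have $p=q=-1$, $\theta=-\alpha$ and $\phi=-(y-s)^2/(4c)$. So $\tau^\vee=c^{\alpha^2/2}e^{\alpha s^2/(4c)}$.
3. For $A=-c/x^2$, the dual is the Bessel system $B=\begin{pmatrix}0&1\\-c/y&0\end{pmatrix}$. Only the ramification term survives, and $\tau^\vee=c^{-1/16}$.
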